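# Cusps in $K\to3\pi$ decays beyond two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\pi\pi$ scattering lengths are extracted from the cusp in $K\to3\pi$ decays with amplitudes that include rescattering to two loops. We evaluate the three-loop graphs of the non-relativistic effective theory at leading order in the momenta, keeping the charged and neutral thresholds apart. The result consists of one-dimensional integrals over elementary functions. It holds on the whole Dalitz plot and contains no new parameter. It completes the amplitudes through third order in the pion momenta. We also obtain the four-loop graphs up to a polynomial, which suffices to complete the decay distributions through fourth order.

**1.** The cusp in $K^+\to\pi^0\pi^0\pi^+$ measures the combination $a_0-a_2$ of $\pi\pi$ scattering lengths [1–4]. Colangelo, Gasser, Kubis and Rusetsky [5] described it in a non-relativistic effective theory, as a double expansion in the pion momenta ($\epsilon$) and the $\pi\pi$ threshold parameters ($a$). They obtained the amplitudes at order $\epsilon^2$, $a\epsilon^3$ and $a^2\epsilon^2$. The framework has since been extended to $K_L$ decays [6], to photons [7], and to order $\epsilon^4$, $a\epsilon^5$, $a^2\epsilon^4$ [8].

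All these representations stop at two loops, so their first missing term is of order $a^3\epsilon^3$. Its effect on the leading cusp was estimated at about 1.5% in Ref. [9], which stresses that this does not replace a three-loop calculation. In this letter we carry out that calculation, in the absence of photons.

We proceed as follows. At leading order in $\epsilon$, each graph is a homogeneous function of the momenta. A common phase rotation therefore maps the decay region to a region where the dispersion integrals have no singular denominators. There, one further loop is added by a single integration against a logarithmic kernel. We apply this step to obtain the two-, three- and four-loop graphs in turn.

**2.** We use the Lagrangians of Refs. [5,6]. The non-derivative couplings are normalised such that the tree-level $\pi\pi$ amplitudes are $2C_{00},2C_x,2C_{+-},2C_{+0},2C_{++}$, where $x$ denotes $\pi^+\pi^-\to\pi^0\pi^0$. The tree amplitudes for $K^+\to\pi^0\pi^0\pi^+$ and $\pi^+\pi^+\pi^-$ start with the real constants $G_0$ and $H_0$. With $s_i=(P_K-p_i)^2$, and pion 3 the odd one, we write

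$$
\begin{aligned}
\mathcal M_{00+}&=\mathcal M_{00+}^{\rm tree}+u_1(s_3)+u_3(s_1)+u_3(s_2),\\
\mathcal M_{++-}&=\mathcal M_{++-}^{\rm tree}+u_4(s_3)+u_2(s_1)+u_2(s_2).
\end{aligned}\tag{1}
$$

Here $u_j$ collects the graphs whose last vertex produces the pair $j$, and $j=1,2,3,4$ stands for $\pi^0\pi^0,\pi^+\pi^-,\pi^+\pi^0,\pi^+\pi^+$. The pairs 1 and 3 belong to the three-pion state $N=\pi^0\pi^0\pi^+$, and the pairs 2 and 4 to $C=\pi^+\pi^+\pi^-$. Greek indices take the values $N,C$. A pair index on a loop function refers to the corresponding state.

The couplings and combinatorial factors are collected in

$$
A=\frac1{16\pi}\begin{pmatrix}C_{00}&2C_x&0&0\\ C_x&2C_{+-}&0&0\\0&0&2C_{+0}&0\\0&0&0&C_{++}\end{pmatrix},\quad
\Pi=\begin{pmatrix}0&0&2&0\\0&1&0&1\\1&0&1&0\\0&2&0&0\end{pmatrix},\quad
g=\begin{pmatrix}G_0\\H_0\\G_0\\H_0\end{pmatrix}.\tag{2}
$$

The matrix $A$ includes a factor $1/2$ for identical incoming pions. The entry $\Pi_{jk}$ counts how many of the two other pairs in the state of pair $j$ are of type $k$.

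The one-loop function of a pair with masses $M_a,M_b$ is $iv_j/16\pi$. Here $v_j^2=\lambda(s,M_a^2,M_b^2)/s^2$, with $\lambda$ the triangle function, and $v_j=i|v_j|$ below threshold. We denote by $V_N\simeq0.65$ and $V_C\simeq0.62$ the values of $v_1$ and $v_2$ at $s=(M_K-M_\pi)^2$. The only property of these numbers that we need is

$$V_C\le V_N<2V_C .\tag{3}$$

For $K_L$ decays the pairs are $\pi^0\pi^0$, in $N=3\pi^0$, and $\pi^+\pi^-$, $\pi^\pm\pi^0$, in $C=\pi^+\pi^-\pi^0$. The matrix $A$ is the upper $3\times3$ block of Eq. (2). The non-zero entries of $\Pi$ are $\Pi_{11}=\Pi_{23}=2$ and $\Pi_{32}=\Pi_{33}=1$, and $g=(K_0,L_0,L_0)$ in the notation of Ref. [6]. The loop contributions are $\sum_iu_1(s_i)$ for $3\pi^0$, and $u_2(s_3)+u_3(s_1)+u_3(s_2)$ for $\pi^+\pi^-\pi^0$. The values of $V_{N,C}$, now taken at $s=(M_K-M_{\pi^0})^2$, again satisfy Eq. (3). Everything below applies to both kaons.

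**3.** We recall the power counting [5,8]. Momenta are of order $\epsilon$. Kinetic energies and the pion mass difference are of order $\epsilon^2$. Each $\pi\pi$ vertex adds one loop and a factor $a\epsilon$, while derivative couplings and kinematical corrections add even powers of $\epsilon$. The six-pion vertex first contributes at order $\epsilon^4$, as a constant. The amplitude thus has the following content.

| Order | Contributions |
|---|---|
| $\epsilon^0$ | tree |
| $\epsilon^1$ | one loop |
| $\epsilon^2$ | tree, two loops |
| $\epsilon^3$ | one loop, **three loops** |
| $\epsilon^4$ | tree, two loops, six-pion vertex, **four loops** |

The entries in bold are the missing ones. They involve only the couplings in Eq. (2), and they are needed only at leading order in the kinematics.

**4.** We set $M_\pi=1$ and integrate over the loop energies. At leading order, the state $\alpha$ with momenta $\mathbf p,\mathbf q,-\mathbf p-\mathbf q$ has the energy denominator $\mathbf p^2+\mathbf q^2+\mathbf{p\cdot q}+\kappa_\alpha^2$, with $\kappa_\alpha^2=-V_\alpha^2-i0$. The normalisation of the two propagators supplies a factor $1/4$.

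Consider a subgraph $\varphi$ that ends in a rescattering with spectator momentum $\mathbf q$. Let it be followed by the rescattering of a different pair, with spectator momentum $\mathbf p$. The new loop gives $-X_\alpha\varphi/16\pi$, where

$$
(X_\alpha\varphi)(t)=-4\pi\int\frac{d^dq}{(2\pi)^d}\,\frac{\varphi(3\mathbf q^2/4)}{(\mathbf q+\mathbf p/2)^2+v_\alpha^2},\qquad
t=\tfrac34\mathbf p^2,\quad v_\alpha=\sqrt{t+\kappa_\alpha^2}.\tag{4}
$$

We use dimensional regularisation. At $d=3$ one has $X_\alpha1=v_\alpha$. If the same pair rescatters twice in succession, the loop is simply a factor $-v_\alpha/16\pi$.

The sum of the $\ell$-loop graphs is therefore $(-1)^\ell U^{(\ell)}$, with

$$U^{(1)}=A\,v\,g,\qquad U^{(\ell+1)}=A\,(v+\Pi X)\,U^{(\ell)} .\tag{5}$$

Here $v$ and $X$ are diagonal in the pair index, and counterterms are understood.

For real $\mathbf p$ and $\kappa_\alpha=V_\alpha e^{-i\theta}$ with $0\le\theta<\pi/2$, no denominator vanishes. The physical amplitude is the limit $\theta\to\pi/2$. Moreover, $U^{(\ell)}$ is homogeneous of degree $\ell$ in $\sqrt t$, the $\kappa_\alpha$ and the renormalisation scale $\Lambda$. Extracting a factor $e^{-i\ell\theta}$, we find for the physical $\ell$-loop amplitude

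$$
u^{(\ell)}=i^\ell\,U^{(\ell)}\big(t=-\tfrac34\mathbf p^2+i0;\ \kappa_\alpha=V_\alpha;\ \Lambda\to i\Lambda\big).\tag{6}
$$

From now on $\kappa_\alpha=V_\alpha$. At the point (6), $v_\alpha$ is the velocity of the pair, up to higher orders in $\epsilon$. We regard each loop function as a function of this velocity, $v$, and insert the exact $v_j(s)$ at the end, with $t=v^2-V_\alpha^2$. This puts all thresholds at their physical positions.

**5.** We first let $X_\alpha$ act on a pole. The Fourier transform of a product of two Yukawa functions gives

$$\int\frac{d^3q}{(2\pi)^3}\frac1{(\mathbf q^2+m_1^2)((\mathbf q+\mathbf k)^2+m_2^2)}=\frac1{4\pi|\mathbf k|}\arctan\frac{|\mathbf k|}{m_1+m_2}.$$

Taking $m_1=2\mu/\sqrt3$, $m_2=v$ and $\mathbf k=\mathbf p/2$, we obtain $X_\alpha[1/(t+\mu^2)]=-Q_\alpha(\mu,v)$, with

$$
Q_\alpha=\frac{2}{\sqrt3\,\zeta}\ln\frac{\mu+\sigma_+}{\mu+\sigma_-}
=\frac2{\sqrt3}\int_\mu^\infty\frac{d\mu'}{\mu'^2+\sqrt3\mu'v+v^2-V_\alpha^2/4},\tag{7}
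$$

$$\sigma_\pm=\tfrac12(\sqrt3\,v\pm\zeta),\qquad\zeta^2=V_\alpha^2-v^2 .$$

The last denominator vanishes at $2v=-\sqrt3\mu'\pm(V_\alpha^2-\mu'^2)^{1/2}$. Both roots have negative real part if $\mu'>V_\alpha/2$. By Eq. (3), this holds for all $\mu'\ge V_C$. For $\mu\ge V_C$, the kernel is therefore holomorphic in a fixed half-plane $\mathrm{Re}\,v>-\delta$, with $\delta>0$. This half-plane contains all physical velocities, real or imaginary. For $\mathrm{Re}\,v\ge0$, the modulus of the denominator is at least a constant times $\mu'^2+|v|^2$.

At large $\mu$ one has $Q_\alpha=\sum_{m\ge1}q_m/\mu^m$, with

$$q_m=\frac{2(-1)^{m+1}}{\sqrt3\,m}\,\frac{\sigma_+^m-\sigma_-^m}{\zeta},$$

$$
q_1=\frac2{\sqrt3},\quad q_2=-v,\quad q_3=\frac{8v^2+V_\alpha^2}{6\sqrt3},\quad q_4=-\frac{v(2v^2+V_\alpha^2)}4 .\tag{8}
$$

For odd $m$, the coefficient $q_m$ is a polynomial in $t$ of degree $(m-1)/2$. For even $m$, it is odd in $v$.

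We also need the angular average

$$
\langle\varphi\rangle=\frac12\int_{-1}^1dc\;\varphi(t_c),\qquad t_c=-\frac{3v^2+\zeta^2}4-\frac{\sqrt3}2v\zeta c .\tag{9}
$$

The argument $t_c$ runs from $-\sigma_-^2$ to $-\sigma_+^2$. Since $v\to-v$ sends $\sigma_\pm$ to $-\sigma_\mp$, Eq. (7) gives

$$
Q_\alpha(\mu,v)-Q_\alpha(\mu,-v)=\frac2{\sqrt3\,\zeta}\ln\frac{\mu^2-\sigma_+^2}{\mu^2-\sigma_-^2}=-2v\Big\langle\frac1{\mu^2+t}\Big\rangle .\tag{10}
$$

On polynomials, dimensional regularisation sets $(\mathbf q+\mathbf p/2)^2=-v^2$ in the numerator of Eq. (4). Comparing with the expansion of Eq. (10), we have

$$X_\alpha t^n=v\langle t^n\rangle=(-1)^{n+1}q_{2n+2}.\tag{11}$$

**6.** We can now add a loop to an arbitrary graph. Let $\varphi$ be an $(\ell-1)$-loop function. Suppose that it is holomorphic in the $t$-plane cut along $t\le-V_C^2$, and grows at most like $|t|^{(\ell-1)/2}$ times logarithms. Denote its Taylor coefficients at $t=0$ by $\varphi_n$, and define its density by

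$$2i\rho(\mu)=\varphi(-\mu^2+i0)-\varphi(-\mu^2-i0).$$

Cauchy's theorem gives

$$
\varphi(t)=\sum_{2n<\ell}\varphi_nt^n-\frac2\pi\int_{V_C}^\infty\mu\,d\mu\,\rho(\mu)\Big[\frac1{\mu^2+t}-\sum_{2n<\ell}\frac{(-t)^n}{\mu^{2n+2}}\Big].\tag{12}
$$

We apply $X_\alpha$ under the integral, use Eqs. (7) and (11), and separate the terms with odd $m\le\ell+1$. The result is

$$
X_\alpha\varphi=\sum_{2n<\ell}(-1)^{n+1}\varphi_n\,q_{2n+2}
+\frac2\pi\int_{V_C}^\infty\mu\,d\mu\,\rho\,\Big[Q_\alpha-\sum_{m=1}^{\ell+1}\frac{q_m}{\mu^m}\Big]+P,\tag{13}
$$

$$
P=\frac2\pi\sum_{m\ {\rm odd},\ m\le\ell+1}q_m\int_{V_C}^\infty d\mu\,\mu^{1-m}\rho .\tag{14}
$$

The integrand in Eq. (13) falls like $\mu^{-2}$ times logarithms, so the limit $d\to3$ may be taken inside. Only the moments in $P$ require the regulator, and $P$ is a polynomial in $t$ of degree at most $\ell/2$.

The function $X_\alpha\varphi$ is holomorphic for $\mathrm{Re}\,v>-\delta$. Splitting the integral at $\mu\sim|v|$ and using the bound stated below Eq. (7), one sees that it grows at most like $|t|^{\ell/2}$ times logarithms. Thus $X_\alpha\varphi$, like $v_\alpha\varphi$, again satisfies our assumptions, and the step can be repeated.

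By Eqs. (10)–(12), the part of $X_\alpha\varphi$ that is odd in $v$ equals $v\langle\varphi\rangle$. On the cut we have $v=ir_\alpha$, where $r_\alpha=(\mu^2-V_\alpha^2)^{1/2}$, and $\zeta=\mu$. The new density is therefore

$$
\rho_{X_\alpha\varphi}(\mu)=\theta(\mu-V_\alpha)\,\frac{r_\alpha}2\int_{-1}^1dc\;\varphi\Big(\frac{\mu^2}2-\frac{3V_\alpha^2}4+\frac{i\sqrt3}2\mu r_\alpha c\Big).\tag{15}
$$

The argument of $\varphi$ has real part at least $-V_\alpha^2/4>-V_C^2$. It never meets the cut of $\varphi$, and no path has to be deformed.

**7.** The non-trivial two-loop function is $f_{\beta\gamma}=X_\beta v_\gamma$. It is known [5,6,8]. We rederive it because we need its density and the imaginary polynomial that was dropped in Ref. [5].

Here $\ell=2$, $\rho=r_\gamma$ and $\varphi_0=V_\gamma$. The moments in $P$ have a pole at $d=3$, which is removed by a counterterm. Up to a real polynomial linear in $t$ and the $V_\alpha^2$, the renormalised result is obtained by cutting the integral at $\mu=\Lambda$ and discarding powers of $\Lambda$. We write $\simeq$ for equality in this sense.

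The explicit terms in $q_2$ cancel, because the finite part of $\int_{V_\gamma}^\infty r_\gamma\,d\mu/\mu$ is $-\pi V_\gamma/2$. An integration by parts then gives

$$
f_{\beta\gamma}\simeq\frac2\pi\int_{V_\gamma}^\Lambda\mu\,d\mu\,r_\gamma Q_\beta\simeq\frac4{3\sqrt3\,\pi\zeta}\int_{V_\gamma}^\Lambda d\mu\,r_\gamma^3\Big[\frac1{\mu+\sigma_-}-\frac1{\mu+\sigma_+}\Big].
$$

Write $r_\gamma^3=r_\gamma^4/r_\gamma$ and divide the polynomial $r_\gamma^4$ by $\mu+\sigma$. Up to powers of $\Lambda$,

$$
\int_{V_\gamma}^\Lambda\frac{r_\gamma^3\,d\mu}{\mu+\sigma}=\omega_\gamma(\sigma)-\sigma\Big(\sigma^2-\frac32V_\gamma^2\Big)\ln\frac{2\Lambda}{V_\gamma}+\frac{\sigma V_\gamma^2}4,
$$

$$\omega_\gamma(\sigma)=(V_\gamma^2-\sigma^2)^{3/2}\arccos\frac{\sigma}{V_\gamma}.$$

The function $\omega_\gamma$ is holomorphic off the half-line $\sigma\le-V_\gamma$. According to Eq. (6), the logarithm acquires an imaginary part $\pi/2$. We arrive at

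$$
f_{\beta\gamma}=\frac{4\,[\omega_\gamma(\sigma_-)-\omega_\gamma(\sigma_+)]}{3\sqrt3\,\pi\zeta}+\frac{i\,(8v^2+V_\beta^2-6V_\gamma^2)}{6\sqrt3}+c_0+c_1t ,\tag{16}
$$

where $\sigma_\pm$ and $\zeta$ are formed with $V_\beta$.

The constants $c_0,c_1$ are real and specify the renormalisation prescription. Changing them adds to the amplitudes a real polynomial linear in the kinetic energies. Since the sum of these energies is fixed, this redefines the constant and linear tree couplings. The same is true inside a further loop, where the off-shell difference cancels the energy denominator and leaves a scaleless integral. One may set $c_0=c_1=0$. To retain the couplings of Refs. [5,8], one chooses them such that $\mathrm{Re}f=-256\pi^2\,\mathrm{Re}F$ at leading order for real $v$, with $F$ the two-loop function used there.

The density follows from Eq. (15). For $\mu>V_\beta$,

$$
\rho_{\beta\gamma}=\frac4{3\sqrt3\,\mu}\,\mathrm{Im}\Big(V_\gamma^2-\frac{3V_\beta^2}4+\frac{\mu^2}2+\frac{i\sqrt3}2\mu r_\beta\Big)^{3/2},\tag{17}
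$$

and it vanishes for $\mu<V_\beta$. Its expansion at large $\mu$ contains only even powers:

$$
\rho_{\beta\gamma}=\rho_2\mu^2+\rho_0+O(\mu^{-2}),\qquad\rho_2=\frac4{3\sqrt3},\quad\rho_0=\frac{2V_\gamma^2-3V_\beta^2}{2\sqrt3}.\tag{18}
$$

**8.** At three loops, Eq. (5) generates products of known functions and two new ones,

$$Y_{\alpha\beta\gamma}=X_\alpha[v_\beta v_\gamma],\qquad Z_{\alpha\beta\gamma}=X_\alpha f_{\beta\gamma}.$$

For $\beta=\gamma$, the product $v_\beta v_\gamma$ is a polynomial. For $\beta\ne\gamma$ it has a finite cut, and its behaviour at infinity gives

$$
v_Cv_N=t+\frac{V_C^2+V_N^2}2-\frac2\pi\int_{V_C}^{V_N}\frac{\mu\,d\mu\,\sqrt{(\mu^2-V_C^2)(V_N^2-\mu^2)}}{\mu^2+t}.
$$

Hence

$$
\begin{aligned}
Y_{\alpha\beta\gamma}={}&\frac v4\big(2V_\beta^2+2V_\gamma^2-V_\alpha^2-2v^2\big)\\
&+(1-\delta_{\beta\gamma})\frac2\pi\int_{V_C}^{V_N}\mu\,d\mu\,\sqrt{(\mu^2-V_C^2)(V_N^2-\mu^2)}\;Q_\alpha(\mu,v).
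\end{aligned}\tag{19}
$$

For $Z$ we use Eq. (13) with $\ell=3$. We add the two-loop counterterm before taking $d\to3$. It is a polynomial, so it renders $\varphi_0,\varphi_1$ finite and does not affect the density.

It remains to evaluate $P$. In $d$ dimensions the density is $v^{d-2}$ times an angular average of $v_\gamma^{d-2}$, up to a factor regular at $d=3$. Its expansion (18) therefore acquires a factor $\mu^{2(d-3)}$. The odd terms in the expansion of the kernel come from loop momenta of order $\mu$ and acquire a factor $\mu^{d-3}$. The integrands in Eq. (14) thus behave at infinity like sums of powers $\mu^{2-2k+3(d-3)}$, with $k=0,1,\dots$

None of these exponents equals $-1$ at $d=3$. Consequently there is no pole and no new counterterm, and the continuation in $d$ yields the finite parts

$$
\begin{aligned}
I_0&=\int_{V_\beta}^\infty d\mu\,(\rho_{\beta\gamma}-\rho_2\mu^2-\rho_0)-\tfrac13\rho_2V_\beta^3-\rho_0V_\beta,\\
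I_2&=\int_{V_\beta}^\infty d\mu\,\Big(\frac{\rho_{\beta\gamma}}{\mu^2}-\rho_2\Big)-\rho_2V_\beta .
\end{aligned}\tag{20}
$$

We obtain

$$
\begin{aligned}
Z_{\alpha\beta\gamma}={}&v\Big[f_0-\frac{2v^2+V_\alpha^2}4f_1\Big]+\frac2\pi\big(q_1I_0+q_3I_2\big)\\
&+\frac2\pi\int_{V_\beta}^\infty\mu\,d\mu\,\rho_{\beta\gamma}(\mu)\Big[Q_\alpha(\mu,v)-\sum_{m=1}^4\frac{q_m}{\mu^m}\Big].
\end{aligned}\tag{21}
$$

Here $f_0$ and $f_1$ are the value and the $t$-derivative of Eq. (16) at $t=0$, that is, at $v=V_\beta$. The $q_m$ are those of Eq. (8). All integrals converge absolutely, and their integrands have no singularities in the decay region.

**9.** We have checked these formulae in three ways.

i) At two loops, Eq. (5) reproduces every coefficient in the $K^+$ amplitudes of Ref. [5] and in the $K_L$ amplitudes of Ref. [6]. The threshold slope of $f_{\beta\gamma}$ is $(V_\gamma^2-V_\beta^2/4)^{1/2}$, in agreement with Ref. [5] at leading order.

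ii) Take $V_N=V_C=1$. The imaginary part of $f$ at $\mathbf p=0$ can be computed from Eq. (4) without any rotation. It is the principal value

$$-\frac4{\sqrt3\,\pi}\,\mathrm{PV}\!\int_0^1dw\,\frac{w^2\sqrt{1-w^2}}{w^2-3/4}=\frac1{2\sqrt3},$$

as in Eq. (16).

iii) In the same limit, $Z$ can be computed without dispersion relations. Put $v=\cosh x$. After the angular integration, Eq. (4) becomes a convolution:

$$
\sinh x\,(X\varphi)=-\frac2{\sqrt3\,\pi}\int_{-\infty}^\infty dy\,\ln\frac{2\cosh(x-y)+1}{2\cosh(x-y)-1}\;\cosh y\,\sinh y\;\varphi .
$$

It maps a term $e^{\nu y}$ in $\cosh y\sinh y\,\varphi$ to $R(\nu)e^{\nu x}$. After continuation in $\nu$,

$$R(\nu)=-\frac{4\sin(\pi\nu/6)}{\sqrt3\,\nu\cos(\pi\nu/2)}.$$

For $c_0=c_1=0$ and real $v$, Eq. (16) reduces to

$$\cosh y\sinh y\,\Big(\mathrm{Re}f-\frac16\Big)=\frac{y\,(3+\cosh2y-2\cosh4y)}{6\sqrt3\,\pi}.$$

The term $y\cosh\nu y$ is mapped to $R(\nu)\,x\cosh\nu x+R'(\nu)\sinh\nu x$. Inserting $\nu=0,2,4$, we find

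$$
\mathrm{Re}Z=\Big[\frac{v^2(4v^2-3)}{3\sqrt3\,\pi}-\frac19\Big]\frac{\arccos v}{\sqrt{1-v^2}}+\frac{2v(3-v^2)}{27}-\frac{v^3}{3\sqrt3\,\pi}.\tag{22}
$$

This equals $-\pi/18$ at $v=0$ and $1/27$ at $v=1$.

We compare with Eq. (21), where now $\rho=(8\mu^2+1)\sqrt{\mu^2-1}/(6\sqrt3\mu)$. At $v=0$, an integration by parts with $\mu=\cosh y$ turns Eq. (21) into

$$-\frac2{3\pi}\int_0^\infty dy\,\frac{y(\cosh2y-1)}{\sinh3y}=-\frac\pi{18}.$$

At $v=1$, the real part of its first bracket is $\frac16+\frac9{4\sqrt3\pi}$. The remaining terms are elementary and add up to $-\frac7{54}-\frac9{4\sqrt3\pi}$. The sum is $1/27$, so the two calculations agree at both ends of the decay region.

**10.** We now assemble the amplitudes. With $B=\Pi A$, define

$$W_j=\sum_k\big[v_jA_{jk}v_k+B_{jk}f_{jk}\big]g_k .$$

Eqs. (5) and (6) give

$$
\begin{aligned}
u_i^{(2)}&=-\sum_jA_{ij}W_j,\\
u_i^{(3)}&=-i\sum_{j,k}A_{ij}\Big\{v_jA_{jk}W_k+B_{jk}\sum_l\big[A_{kl}Y_{jkl}+B_{kl}Z_{jkl}\big]g_l\Big\}.
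\end{aligned}\tag{23}
$$

Each loop function is evaluated at the velocity $v_j(s)$ of the pair given by its first index.

**Eq. (23), with the functions (16), (19) and (21), is our main result.** Inserted in Eq. (1) together with the tree and one-loop terms of Refs. [5,6], it gives the $K\to3\pi$ amplitudes through order $\epsilon^3$, with no term omitted at any order in $a$. It holds in the whole decay region, on both sides of the cusp.

At this accuracy one must retain the cubic term in the matching of the derivative $\pi\pi$ couplings, see Eq. (3.8) of Ref. [8]. It contributes at order $a^3\epsilon^3$ through the one-loop graphs. In the isospin limit, it replaces the effective ranges $b_I$ by $b_I+a_I^3/M_\pi^2$.

The four-loop graphs are

$$u^{(4)}=A\,(v+\Pi X)\,U^{(3)},\qquad U^{(3)}=i\,u^{(3)},\tag{24}$$

where $X$ is given by Eq. (13) with $\ell=4$. The densities of $Y$ and $Z$ follow from Eq. (15). Those of the product terms follow by evaluating their factors on the two rims of the cut. Apart from $P$, Eq. (24) thus consists of at most two-fold convergent integrals over elementary functions.

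We do not evaluate $P$ at this order, and the decay distribution does not require it. Together with its counterterms and the six-pion graph, it adds to the amplitude a polynomial of order $\epsilon^4$, at most quadratic in the $s_i$. Through order $\epsilon^4$, such a term enters $|\mathcal M|^2$ only by interference with the real constant $G_0$ or $H_0$. Its imaginary part therefore drops out, and its real part redefines the tree couplings. The same argument applies to any polynomial omitted at order $a^2\epsilon^4$.

Consequently, **Eqs. (23) and (24), combined with the terms of order $\epsilon^4$ and $a^2\epsilon^4$ in Ref. [8], give $|\mathcal M|^2$ for the $K^+$ decays through order $\epsilon^4$, to all orders in $a$.** For $K_L$ decays, Eq. (24) likewise supplies the term of order $a^4\epsilon^4$.

The result obeys the threshold theorem [1,2,5]. Summed over loops, Eq. (5) reads $u=iAw$, with $w=v(g+u)+\Pi Xu$. The part of $X\varphi$ odd in $v$ is $v\langle\varphi\rangle$. Hence the term of $w_2$ linear in $v_2$ is $v_2\,\mathcal M_{++-}^{\rm thr}$, with the amplitude taken at the $\pi^+\pi^-$ threshold. Since $X_Nu_3$ is regular there,

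$$
\frac{\partial\mathcal M_{00+}}{\partial v_2}\Big|_{v_2=0}=\frac{iA_{12}}{1-iA_{11}v_1}\;\mathcal M_{++-}^{\rm thr}.\tag{25}
$$

With Eq. (23) on the right-hand side, this fixes the strength of the cusp through order $a^4$, at leading order in $\epsilon$. The higher odd powers of $v_2$ follow from the Taylor series of the loop functions, which converge for $|v_2|<\delta$.

**11.** We next compare with earlier work. The representations of Refs. [3,5–8] and the dispersive construction of Ref. [10] describe the cusp to second order in the $\pi\pi$ interaction. The estimate of Ref. [9] uses the threshold theorem. It yields one coefficient at order $a^3$, that of the term linear in $v_2$. Eq. (23) gives the entire function on the Dalitz plot.

Ref. [5] notes that the imaginary part dropped from its two-loop function affects the rate at order $a^3$. We can make this precise. Write the non-derivative contributions as $\mathcal M=\sum_\ell i^\ell m_\ell$. Where all velocities are real, the term of order $a^3$ in $|\mathcal M|^2$ is $2(m_0\,\mathrm{Im}\,m_3-m_1\,\mathrm{Im}\,m_2)$. This is elementary, since $Y$ is then real and

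$$\mathrm{Im}Z_{\alpha\beta\gamma}=\frac{v\,(9V_\beta^2-6V_\gamma^2-2V_\alpha^2-4v^2)}{6\sqrt3}.$$

The integrals in Eqs. (19) and (21) enter the rate at order $a^3$ below the cusp, and at order $a^4$ above it.

Rescattering in $K\to3\pi$ has also been summed numerically, with Khuri–Treiman equations [11] and with Faddeev equations [12]. These calculations work in the isospin limit, where the cusp is absent. Moreover, a dispersion relation leaves the subtraction polynomial open. At three loops this polynomial is imaginary and cannot be absorbed in the real couplings. Eq. (20) determines it.

Several of our tools are old. Eq. (5) is the iterated Skorniakov–Ter-Martirosian equation [13], and the function $R(\nu)$ is familiar from Danilov's analysis of that equation [14]. Eq. (15) is a continuation of the Khuri–Treiman discontinuity [15]. Integrating over subenergies below threshold is in the spirit of the Pasquier inversion [16]. The threshold expansion of three-particle production amplitudes, cubic terms included, goes back to Gribov, Anisovich and Ansel'm, see Ref. [17]. We therefore do not claim the equal-mass formula (22) as new. The new results are the three- and four-loop amplitudes with two distinct thresholds, which are the ones needed for the cusp.

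**12.** In summary, we have evaluated the terms of order $a^3\epsilon^3$ in the $K^+$ and $K_L\to3\pi$ amplitudes, and those of order $a^4\epsilon^4$ up to a polynomial. Counting all powers of the scattering lengths, the amplitudes and decay distributions were previously complete through order $\epsilon^2$. The amplitudes are now complete through order $\epsilon^3$, and the $K^+$ distributions through order $\epsilon^4$, without any additional parameter.

These statements refer to the formal expansion. The three-loop terms of order $a^3\epsilon^5$ contain effective ranges and P-waves, and for the physical kaon mass they need not be small compared with those given here. They remain to be calculated, as do photon corrections to the new graphs. We have not fitted data, so the resulting shift in $a_0-a_2$ also remains to be determined.
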